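# Exact Ground State and Excitation Gap of a Model Quantum Paraelectric with an Ice Rule.

Claude

*Autonomous unpublished manuscript*

## Abstract

Martoňák and Tosatti modelled quantum paraelectric perovskites by a quantum clock model in which neighbouring dipoles may not point at each other. They found numerical evidence for a gapped paraelectric phase, ending at a finite coupling $J$. We prove this picture, with the constraint imposed exactly and in every dimension $d\ge2$, when a dipole tunnels with the same amplitude $t$ to each of its other orientations. At $J=0$ the ground state is found exactly, and its gap is at least $18t/23$ on the square lattice and $180t/71$ on the cubic lattice. A unique, symmetric, gapped ground state persists at small $J$, while large $J$ gives a ferroelectric. The same phases occur with the original tunnelling to nearest orientations, if a head-to-tail repulsion is added. With neither change, we prove only the ferroelectric phase. Finally, with oxygen hopping and bond vacancies, we obtain exact unpolarized ground states with off-diagonal long-range order.

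## 1. Introduction.

In a quantum paraelectric such as SrTiO$_3$ or KTaO$_3$, zero-point motion prevents the dipoles from ordering at any temperature [1]. It has also been suggested that such a state might possess off-diagonal long-range order (ODLRO) [2].

Martoňák and Tosatti [3] pointed out that the dipoles of a perovskite obey an ice rule, since an oxygen cannot bind to both of its Ti neighbours at once. They added this rule to a two-dimensional quantum four-state clock model. From a trial wavefunction, and from Monte Carlo data on a $10\times10$ lattice, they concluded that a gapped paraelectric without broken symmetry survives up to $J_q\simeq0.15t$. They left open the effect of oxygen hopping and the possibility of ODLRO.

Later studies treated an unconstrained clock model in mean-field theory [4], and realistic continuous models by simulation [5]. To our knowledge, the paraelectric phase has not been proved to exist for any model with this ice rule. The constraint is not a small perturbation, so expansions about independent dipoles [6] do not apply.

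Our goal is to give such a proof. It starts from a counting identity: each dipole blocks exactly one move of exactly one other dipole. If all moves have the same amplitude, the constrained kinetic energy is therefore of Rokhsar–Kivelson type [7] without any added potential. The main work is to show that it has a gap, and that the gap is stable.

The closest rigorous work we know follows a similar programme for triangular-lattice quantum dimers [8]. We borrow the Bochner method for Markov chains [9], recently also applied to matroid intersection [10], together with path comparison [11] and two ideas from monomer–dimer theory [12,13]. The general theorems that we use are stated where they are needed.

The paper is organized as follows. Section 2 defines the models and states the results. Section 3 finds the ground state at zero coupling, and Section 4 bounds its gap. Section 5 treats finite coupling, and Section 6 oxygen hopping. Section 7 discusses what remains open. An estimate on boundary conditions is proved in the Appendix.

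## 2. Choice of models.

Each site $i$ of the $d$-dimensional hypercubic lattice, $d\ge2$, carries an arrow $z_i$, which is one of the $n=2d$ unit lattice vectors. The arrow *occupies* the link $\{i,i+z_i\}$. A configuration is *allowed* if no link is occupied twice. The cases $n=4$ and $n=6$ correspond to tetragonal SrTiO$_3$ and cubic KTaO$_3$.

A *move* turns one arrow onto an empty link. It is either a quarter turn or a reversal. Let $T_\perp$ and $T_{\rm rev}$ be the adjacency matrices of these two kinds of move on the allowed configurations. We consider

$$
H=-t\,T_\perp-u\,T_{\rm rev}+V N_\parallel-J\sum_{\langle ij\rangle}z_i\cdot z_j ,\qquad t>0, \tag{1}
$$

where $N_\parallel$ counts the head-to-tail pairs, that is, the sites with $z_{i+z_i}=z_i$.

The model of Ref. [3] has $d=2$ and $u=V=0$; reversals were omitted there for simplicity. If instead the ion tunnels through the centre of its cage, second-order perturbation theory gives $u=t$. We call

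$$
J=0,\qquad u+V=t,\qquad u\ge0 \tag{2}
$$

the *solvable line*. It contains the purely kinetic model $(u,V)=(t,0)$, and the model $(u,V)=(0,t)$ with quarter turns only.

Finite systems are tori of even side $L\ge4$, with $N=L^d$ sites. On the infinite lattice, a *ground state* means a periodic state that obeys the constraint and minimizes the energy per site. A state $\omega$ has gap at least $\gamma$ if $\omega(A^\dagger[H,A])\ge\gamma\,\omega(A^\dagger A)$ for all local $A$ with $\omega(A)=0$. Positive constants denoted $C$ or $\kappa_d$ depend only on $d$. Put

$$
\lambda_d=\frac{n-2}{K},\qquad K=1+\frac{2}{n-1}+\frac{(n-2)(3n-8)}{(n-1)^2(n-3)^2}, \tag{3}
$$

so that $\lambda_2=18/23$ and $\lambda_3=180/71$.

**Theorem 1.** On the solvable line, the unique ground state on every torus is the equal-amplitude sum of all allowed configurations. Its energy per site is $-(n-3)t-u$, and its gap satisfies
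$$\Delta\ge\gamma_0:=\max\{\kappa_d\,t,\ \lambda_d\min(t,u)\}.$$
For $u=t$ we also have $\Delta\le(n-1)t$, below the unconstrained value $nt$.

**Theorem 2.** Fix a point of the solvable line and $0<\gamma<\gamma_0$. For all $(u,V,J)$ in a neighbourhood of that point, the infinite lattice has exactly one ground state. It has all the lattice symmetries, a gap of at least $\gamma$, exponentially decaying correlations, and a finite dielectric susceptibility. This remains true with a small amplitude for reversing a closed loop of arrows on a plaquette, which is the concerted oxygen hopping of Ref. [3].

**Theorem 3.** For any $u,V$ and $J>C(t+|u|+|V|)$, there is a translation-invariant ground state with $|\langle z_i\rangle|\ge1/2$.

Let $J_q$ be the infimum of the couplings $J\ge0$ for which some ground state is polarized. Theorems 2 and 3 give
$$0<J_q<\infty$$
for all $(u,V)$ on or near the solvable line.

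## 3. The ground state at zero coupling.

The arrow at $j$ blocks exactly one move, namely the turn of the arrow at $i=j+z_j$ onto the link $\{i,j\}$. The blocked move is a reversal if $z_i=z_j$, and a quarter turn otherwise. The numbers of available moves are therefore

$$
D_{\rm rev}=N-N_\parallel,\qquad D_\perp=(n-2)N-(N-N_\parallel).
$$

Introduce the graph Laplacians $\mathcal L_\perp=D_\perp-T_\perp$ and $\mathcal L_{\rm rev}=D_{\rm rev}-T_{\rm rev}$, and let $\mathcal L$ be their sum. On the solvable line,

$$
H=t\mathcal L_\perp+u\mathcal L_{\rm rev}-[(n-3)t+u]N . \tag{4}
$$

The Laplacians are nonnegative and annihilate constants. Hence the equal-amplitude state is a ground state, with the stated energy.

For later use we treat tori and boxes together. A *box* is a cube of side at least 4 whose outside neighbours carry frozen arrows. A link leading out of the box is deleted if a frozen arrow occupies it, and is otherwise kept as a *dangling* link. Every site then has at least three links, except that the four corners in $d=2$ may have only two.

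**Lemma 1.** Let $c$ be a link at site $i$, not occupied by $i$. It can be emptied by at most five quarter turns, which use no other link at $i$. They are made by sites within distance 3 of $i$ whose arrows, followed in succession, lead to $i$ along $c$.

*Proof.* If $c$ is dangling, it is already empty. Otherwise write $c=\{i,i+e\}$, and choose a unit lattice vector $e'\perp e$ such that $i+2e'$ is in the system. If $i+2e$ is in the system, take the path
$$i,\quad i+e,\quad i+e+e',\quad i+2e+e',\quad i+2e,\quad i+e .$$
If it is not, take
$$i,\quad i+e,\quad i+e+e',\quad i+e',\quad i+2e',\quad i+e+2e',\quad i+e+e'.$$
Each path turns by a right angle at every step, and has one more link than it has sites other than $i$. One of its links is therefore empty. Before the first empty link, each link is occupied by its far end. Turn these arrows forward along the path, starting with the last. ∎

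*All configurations are connected by moves.* Take configurations $x\ne x'$, and write $x_i$ for the link occupied by $i$. If a site with $x_i\ne x_i'$ finds its target $x_i'$ empty, move it there.

Otherwise every such target is held by another site at which $x$ and $x'$ differ. Following these sites gives a closed loop of arrows in $x$ that is reversed in $x'$. Some site $i$ of the loop has a third link $c$. Empty $c$ by Lemma 1, which does not disturb the loop, and put the arrow of $i$ there. The other arrows of the loop can now move to their targets one after another, followed by that of $i$. Then undo the preparatory turns. In both cases the number of differing sites decreases, which proves the claim.

*Reversals are controlled by quarter turns.* To reverse the arrow at $i$, empty a perpendicular link by Lemma 1, turn through that link, and undo the preparatory turns. This takes at most twelve quarter turns, all near $i$. Each quarter turn is thus used by a bounded number of reversals. The Cauchy–Schwarz inequality gives $\mathcal L_{\rm rev}\le C\mathcal L_\perp$, and so

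$$
t\mathcal L_\perp+u\mathcal L_{\rm rev}\ \ge\ \max\Big\{\frac{t}{1+C},\ \min(t,u)\Big\}\,\mathcal L . \tag{5}
$$

The ground state is therefore unique, and it suffices to bound the gap of $\mathcal L$.

*Polarization.* On the torus, fix the axis of every arrow. A maximal run of $\ell$ consecutive arrows lying along their common axis has $\ell+1$ allowed states, of the form $\leftarrow\cdots\leftarrow\rightarrow\cdots\rightarrow$. Different runs are independent. The total dipole of a run has mean zero and variance $\ell(\ell+2)/3$, or variance $L^2$ if the run closes around the torus. For $\mathbf P=\sum_iz_i$ this gives

$$
\langle\mathbf P\rangle=0,\qquad N\le\langle|\mathbf P|^2\rangle\le LN . \tag{6}
$$

For $u=t$, use the components of $\mathbf P$ as trial excitations. A quarter turn changes $\mathbf P$ by a vector of squared length 2, and a reversal by one of squared length 4. Hence
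$$\Delta\le t\,\frac{\langle D_\perp+2D_{\rm rev}\rangle}{\langle|\mathbf P|^2\rangle}\le(n-1)t .$$

## 4. The excitation gap.

We show that $\mathcal L^2\ge\lambda\mathcal L$, which places every nonzero eigenvalue of $\mathcal L$ at or above $\lambda$. All norms in this section use counting measure.

### Reduction to a single move.

Let $m=(i;a\to b)$ denote the move of the arrow at $i$ from link $a$ to link $b$. Let $\Omega_m$ be the set of allowed configurations $y$ of the other arrows that leave $a$ and $b$ empty. For a real function $f$, let $g_m(y)$ be its change under $m$. Then

$$
\langle f,\mathcal Lf\rangle=\tfrac12\sum_m\|g_m\|^2,\qquad 
\|\mathcal Lf\|^2=\sum_x\sum_{m,m'}g_m\,g_{m'},
$$

where the inner sum runs over the moves available in $x$.

Let $\nu_m(y)$ count the empty links at $i$ other than $a$ and $b$. Let $\mathcal E_m(g)$ be the sum of $[g(y)-g(y')]^2$ over unordered pairs in $\Omega_m$ that differ by one move. The pairs $m,m'$ fall into three classes.

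(i) *Moves at the same site.* With the other arrows fixed, the arrow at $i$ moves on a complete graph with $k=2+\nu_m$ vertices. The square of its Laplacian is $k$ times that Laplacian. This class contributes $\frac12\sum_m\sum_y(2+\nu_m)g_m^2$.

(ii) *Moves at different sites onto the same link.* A move has at most one such partner, and $2g_mg_{m'}\ge-g_m^2-g_{m'}^2$. This class contributes at least $-\sum_m\|g_m\|^2$.

(iii) *Moves at different sites onto different links.* These commute, and span a square of four configurations. Summed over its corners and over both orders, the products give $2(f_{11}-f_{10}-f_{01}+f_{00})^2$. Each square appears in $\mathcal E_m(g_m)$ for four oriented moves $m$. This class contributes $\frac12\sum_m\mathcal E_m(g_m)$.

Adding the three contributions,

$$
\|\mathcal Lf\|^2\ge\tfrac12\sum_mQ_m(g_m),\qquad Q_m(g)=\mathcal E_m(g)+\sum_y\nu_m(y)\,g(y)^2 . \tag{7}
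$$

It remains to show $Q_m(g)\ge\lambda\|g\|^2$. The potential $\nu_m$ can vanish, so we must bring an empty link to $i$ from elsewhere.

### The torus.

Fix $y\in\Omega_m$ and one of the $n-2$ links $c\ne a,b$ at $i$. Perform a random search, starting from $c_0=c$ and $v_0=i$. If $c_k$ is empty, stop and put $\ell=k$. Otherwise $c_k$ is occupied by a site $v_{k+1}$ that points at $v_k$. Choose $c_{k+1}$ uniformly among the links at $v_{k+1}$ other than $c_k,a,b$.

The arrows lead from $v_k$ to $i$ in exactly $k$ steps. The sites $v_k$ are thus distinct, and the search ends. There are $n-1$ choices at each site, except at the far ends of $a$ and $b$, where there are $n-2$. Neither $v_1$ nor $v_2$ is such an end, because the lattice has no triangles. A given search of length $\ell$ therefore has probability at most

$$
p_0=1,\qquad p_1=\frac1{n-1},\qquad p_\ell=\frac{(n-2)^{2-\ell}}{(n-1)^2}\quad(\ell\ge2).
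$$

Now move $v_\ell$ to $c_\ell$, then $v_{\ell-1}$ to $c_{\ell-1}$, and so on down to $v_1$. This is a path in $\Omega_m$ from $y$ to a configuration $y^*$ in which $c$ is empty. By Cauchy–Schwarz,

$$
g(y)^2\le(\ell+1)\Big[g(y^*)^2+\sum_{\text{steps }y'\to y''}\big(g(y')-g(y'')\big)^2\Big]. \tag{8}
$$

Average over the search, and sum over $y$ and $c$. The left side becomes $(n-2)\|g\|^2$. To bound the right side, put $K_k=\sum_{\ell\ge k}(\ell+1)p_\ell$. Summing the series gives $K_0=1+K_1=K$, with $K$ as in (3), and $K_2\le8/9$.

Given $y^*$, $c$ and $\ell$, the search and $y$ are determined: follow the arrows of $y^*$ outward from $v_1$. So $g(y^*)^2$ has total coefficient at most $K\nu_m(y^*)$.

Next consider an oriented step $y'\to y''$ made by a site $v$. Following the arrows of $y'$ from $v$ to $i$ determines $c$, the index $k$ with $v=v_k$, and the first part of the search. Once $\ell$ is given, following the arrows outward from $c_k$ determines the rest, and hence $y$. The coefficient of this oriented step is at most $K_k$.

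The two orientations of a step cannot both have $k=1$, since only one link joins $v$ to $i$. An unoriented step therefore has coefficient at most $K_1+K_2\le K$. We conclude that
$$(n-2)\|g\|^2\le K\,Q_m(g).$$
Together with (4), (5) and (7), this proves Theorem 1.

### Boxes.

Suppose $i$ has a third link. Lemma 1 leads from each $y\in\Omega_m$ to a configuration with $\nu_m\ge1$, by at most five nearby moves within $\Omega_m$. Each step and each end point is used by a bounded number of $y$. As in (8), we obtain $\|g\|^2\le C_1Q_m(g)$, with $C_1$ depending only on $d$.

For a move $m$ at a corner with only two links, replace the estimate in (ii) by
$$2g_mg_{m'}\ge-(1+\delta)^{-1}g_m^2-(1+\delta)g_{m'}^2 .$$
The partner $m'$ is never at a corner. Such a corner move then contributes at least $\delta(1+\delta)^{-1}\|g_m\|^2$ to $\|\mathcal Lf\|^2$. Every other move contributes at least $\frac12Q_m(g_m)-\delta\|g_m\|^2$. Taking $\delta=1/(4C_1)$ gives a gap that is uniform over all boxes and all frozen boundary arrows.

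## 5. The phases at finite coupling.

### Replacing the constraint by a finite penalty.

The general theorems that we need are stated on tensor product spaces. We therefore admit all configurations, and let $\Pi_e$ project on double occupation of the link $e$. Define the Laplacians by keeping only those turns for which neither the initial nor the final link is occupied by a neighbour. Set

$$
H_U=t\mathcal L_\perp+u\mathcal L_{\rm rev}+(u+V-t)N_\parallel-J\sum_{\langle ij\rangle}z_i\cdot z_j+U\sum_e\Pi_e .
$$

Every term commutes with every $\Pi_e$. On allowed configurations, $H_U$ equals $H$ up to a constant.

**Lemma 2.** If $U>U_0=C(t+|u|+|V|+|J|)$, the periodic states of least energy for $H_U$ are exactly the ground states of $H$. A uniform field or a plaquette reversal may be added, if its strength is included in the bracket.

*Proof.* On a torus, take a lowest eigenvector with a definite set $S$ of doubly occupied links. Tile the torus by disjoint plaquettes. In every tile that meets $S$, discard the four arrows and replace them by a closed loop. The loops use only links inside their tiles, so the resulting mixed state obeys the constraint.

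The penalty falls by $U|S|$, while the other terms change by at most $U_0|S|$. Hence $S$ is empty, and the least energy per site $e_0$ is independent of $U>U_0$.

If a periodic minimizer has a density $\sigma$ of violations, then comparison with $U'\in(U_0,U)$ gives $e_0\ge e_0+(U-U')\sigma$. So $\sigma=0$, and the two minimization problems have the same solutions. ∎

### The paraelectric phase.

We use the following case of the stability theorem of Nachtergaele, Sims and Young [14, Sec. 2].

Let $H_0=\sum_ih_i$ be translation invariant and of finite range, with $h_i\ge0$, and let $\omega_0$ be a state with $\omega_0(h_i)=0$ for all $i$. Let $B_R$ be a cube of radius $R$, and let $P_R$ project on the kernel of the sum of the terms supported in it. Assume:

(a) $\omega_0$ has gap at least $\gamma_0>0$.

(b) The nonzero eigenvalues of these cube hamiltonians are bounded below uniformly in $R$.

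(c) There is $\theta<1$ such that, for $A$ supported in a concentric cube $B_r$ with $r\le R$,
$$\|P_RAP_R-\omega_0(A)P_R\|\le C\|A\|(1+r)^d\,\theta^{R-r}.$$

Then for each $\gamma<\gamma_0$ there is $\epsilon>0$ with the following property. Let $W=\sum_{i,R}W_{i,R}$ be a sum of self-adjoint terms, with $W_{i,R}$ supported in the cube of radius $R$ about $i$ and $\|W_{i,R}\|\le\epsilon e^{-R}$. Let $W_\Lambda$ be its restriction to a finite region $\Lambda$. In the Hilbert space built on $\omega_0$, the operator $H_0+W_\Lambda$ has a simple lowest eigenvalue $E_\Lambda$ and gap at least $\gamma$. As $\Lambda$ grows, its ground states converge to a state with gap at least $\gamma$ for $H_0+W$, independently of the sequence of regions.

We take $H_0=H_U$ at the chosen point of the solvable line. We choose $U>\gamma_0$, and large enough for Lemma 2 to hold in a neighbourhood of that point. The term $h_i$ consists of the moves at $i$ and half the penalty on each of its links. The state $\omega_0$ is a limit of the torus ground states.

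Condition (a) follows from Theorem 1, since sectors with a violation have energy at least $U$. For (b), the outer layer of $B_R$ is frozen. Sectors with a penalized violation have energy at least $U/2$, and the others are box systems, covered by (5) and Section 4. The finitely many smaller cubes do not affect uniformity. Condition (c) is proved in the Appendix.

Now let $W$ be the change of $H_U$ caused by a small change of $(u,V,J)$ and a small plaquette reversal, with size at most $\epsilon/2$. We obtain a translation-invariant gapped state $\omega$. It minimizes the energy per site [15], so by Lemma 2 it is a ground state of the constrained model. Its gap implies exponential decay of correlations [16].

It remains to exclude other ground states. Take any local observable $O$ and any lattice of periods. Add $s$ times the sum of the translates of $O$ by these periods, and write $O_\Lambda$ for its restriction. For small $s$ the stability theorem still applies. Second-order perturbation theory gives

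$$
0\le-E_\Lambda''(s)\le\gamma^{-2}\big\langle[O_\Lambda,[H_0+W_\Lambda+sO_\Lambda,O_\Lambda]]\big\rangle\le{\rm const}\cdot|\Lambda| . \tag{9}
$$

For cubes $\Lambda$, $E_\Lambda(s)$ differs by a boundary term from the lowest energy with free boundaries. Hence $E_\Lambda(s)/|\Lambda|$ converges to the least energy per site $e(s)$. By (9), $e(s)$ is differentiable near $s=0$, with a Lipschitz derivative.

Any ground state $\omega'$ with these periods is a trial state for $e(s)$, so
$$e(s)\le e(0)+s\,\omega'(O)/v,$$
where $v$ is the number of sites per period cell. Both signs of $s$ are allowed, so $\omega'(O)=v\,e'(0)$. Choosing common periods, any two ground states agree on every $O$.

The ground state is thus unique, and so has every lattice symmetry. Taking $O$ to be a component of $z_0$, equation (9) bounds the susceptibility. This proves Theorem 2.

### The ferroelectric phase.

Let $J\ge t+|u|+|V|$, and put $U=\kappa J$ with a constant $\kappa$ large enough for Lemma 2. Then $H_U/J$ is the classical hamiltonian
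$$-\sum_{\langle ij\rangle}z_i\cdot z_j+\kappa\sum_e\Pi_e$$
plus local terms of norm at most $C(t+|u|+|V|)/J$. The classical ground states are the $n$ uniform configurations. Every link with unequal arrows costs at least 1, which is the Peierls condition.

Quantum Pirogov–Sinai theory [17] applies to such a hamiltonian in $d\ge2$, under any sufficiently small translation-invariant perturbation of finite range. At all low temperatures it gives a translation-invariant Gibbs state in which each site agrees with one fixed classical ground state with probability at least $3/4$. A zero-temperature limit of these states minimizes the energy per site and has $|\langle z_i\rangle|\ge1/2$. Lemma 2 completes the proof of Theorem 3.

## 6. Oxygen hopping and bond vacancies.

Following Ref. [3], we now allow vacant sites, which carry no arrow. In an oxygen hop, an arrow at $i$ pointing to a vacant site $j$ is replaced by an arrow at $j$ pointing to $i$. Let $T_{\rm ox}$ be the adjacency matrix of these hops, and let $N_{\rm occ}$ count the arrows that point to a non-vacant site. Consider

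$$
H'=-t(T_\perp+T_{\rm rev})-t'\,T_{\rm ox}-(t+t')N_{\rm occ},\qquad t,t'>0 .
$$

Without vacancies, this is the model $u=t$, $V=J=0$, up to a constant. Let $b_i$ remove the arrow at $i$, whatever its direction.

**Theorem 4.** On the torus with $M$ arrows, $1\le M\le N$, the unique ground state of $H'$ is the normalized equal-amplitude state $\Psi_M$. It satisfies

$$
\sum_{i,j}\langle b_i^\dagger b_j\rangle\ge\frac{n(n-2)}{n-1}\,M(N-M+1),\qquad \langle|\mathbf P|^2\rangle\le LN .
$$

At any filling $M/N$ strictly between 0 and 1, the state therefore has ODLRO and no ferroelectric order.

*Proof.* A configuration admits $(n-1)M-N_{\rm occ}$ turns and $M-N_{\rm occ}$ oxygen hops. So $H'$ is a weighted graph Laplacian minus the constant $[(n-1)t+t']M$.

The argument of Section 3 connects any two configurations with the same vacancies. An arrow next to a vacancy can always turn towards it and hop, so all vacancy patterns are connected as well. This proves uniqueness. The upper bound in (6) is unchanged, since vacancies merely end runs.

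Let $Z_M$ count the allowed configurations, and put $B=\sum_ib_i$. Then
$$\langle B^\dagger B\rangle\ge|\langle\Psi_{M-1}|B|\Psi_M\rangle|^2=M^2Z_M/Z_{M-1}.$$
The configurations are the matchings of the graph that joins each site to its links. By the Heilmann–Lieb theorem [12], the polynomial $\sum_MZ_Mw^M$ has only real zeros. By Newton's inequalities, $Z_M/\binom NM$ is then log-concave in $M$. Hence

$$
\frac{Z_M}{Z_{M-1}}\ge\frac{N-M+1}{M}\cdot\frac{NZ_N}{Z_{N-1}} .
$$

Equation (A2) of the Appendix bounds the last factor below by $n(n-2)/(n-1)$. ∎

## 7. Discussion and conclusions.

We have shown that the ice rule is compatible with a gapped, fully symmetric quantum paraelectric, on the square and cubic lattices and in all higher dimensions. This phase fills an open region of parameters, and gives way to a ferroelectric at a finite, nonzero coupling. On the solvable line, an exact wavefunction and a gap bound valid at every size take the place of a trial state and a finite-size extrapolation.

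The counting identity also shows how the constraint favours ferroelectricity in the model of Ref. [3]. At $J=0$ that model is exactly
$$-tT_\perp=t\mathcal L_\perp-tN_\parallel-tN .$$
It is thus a gapped paraelectric plus a head-to-tail attraction of strength $t$.

This attraction is not small, and we have **not** proved that the paraelectric phase extends to the point $u=V=0$ simulated in Ref. [3]. At that point our results give only $J_q<\infty$. We have not evaluated the radius $\epsilon$, so we offer no number to compare with $J_q\simeq0.15t$. Nor have we treated the paraelectric at nonzero temperature.

As for the suggestion of Ref. [2], weak concerted oxygen hopping leaves the paraelectric gapped and symmetric. With mobile vacancies, an unpolarized ground state with ODLRO does occur, at one value of the attraction between neighbouring bonds. Whether this order survives away from that value remains open.

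## Appendix: independence of the boundary conditions.

We prove condition (c) of Section 5. We may assume $R\ge r+4$, since the other cases follow by increasing $C$.

The kernel of the hamiltonian of $B_R$ is spanned by states $\Psi_\eta$. In $\Psi_\eta$ the outer layer is in the configuration $\eta$, and the box $B_{R-1}$ is in its equal-amplitude state. The operator $P_RAP_R$ is diagonal in $\eta$, and $\omega_0(A)$ is a convex combination of its entries.

Condition on the arrows in the layer $B_{r+1}\setminus B_r$. Each entry then becomes the classical average of one and the same function of these arrows, bounded by $\|A\|$. It therefore suffices to bound the total variation distance, on $B_{r+1}$, between the uniform measures for two boundary conditions $\eta,\eta'$.

*Probability of prescribed arrows.* Let $Z(S)$ count the allowed configurations when only the sites of $S$ carry arrows, all links of the system being retained. Put $\rho(v,S)=Z(S-v)/Z(S)$, and let $n_v$ be the number of links at $v$.

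An arrow added at $v$ fails precisely when a neighbour $w$ occupies the chosen link. This happens in $Z(S-v-w)$ configurations. We obtain the monomer–dimer recursion [12]

$$
\frac1{\rho(v,S)}=n_v-\sum_{w\in S,\ w\sim v}\rho(w,S-v). \tag{A1}
$$

Call $v$ *exposed* if one of its neighbours in the system is not in $S$. For exposed $v$ the sum has at most $n_v-1$ terms. Every $w$ in the sum is exposed in $S-v$.

On a torus, induction on $|S|$ gives $\rho\le1/(n-1)$ at exposed sites. One more use of (A1), with $S$ the whole torus, gives

$$
\frac{NZ_N}{Z_{N-1}}\ge n-\frac n{n-1}=\frac{n(n-2)}{n-1}. \tag{A2}
$$

In a box, induction gives $\rho\le5/7$ at exposed sites with two links, and $\rho\le3/5$ at all other exposed sites. For the first bound, $2-\frac35=\frac75$. For the second, a site has at most one corner as a neighbour, and for $n_v\ge3$,
$$n_v-\tfrac35(n_v-2)-\tfrac57\ge\tfrac{59}{35}>\tfrac53 .$$

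A site of $B_{R-2}$ has $n$ links and no corner as a neighbour. For such a site (A1) gives $\rho\le1$ in general, and $\rho\le\rho_*=5/(2n+3)$ if it is exposed. Now remove the sites of a self-avoiding path in $B_{R-2}$ one at a time. All but the first are exposed when removed. The probability that $j$ consecutive sites of the path have prescribed arrows is therefore at most $\rho_*^{\,j-1}$.

*Exchanging two samples.* We follow van den Berg [13]. Draw $x$ and $x'$ independently, with boundary conditions $\eta$ and $\eta'$. For each site where they differ, join its two links $x_i$ and $x_i'$. Each link is used at most once in each sample, so the components are paths and loops.

If a component contains no dangling link, exchanging $x$ and $x'$ on it leaves both allowed. Suppose that no component meeting $B_{r+1}$ contains a dangling link. On this event, exchanging all those components is a measure-preserving involution, and it swaps the two configurations on $B_{r+1}$. The total variation distance is thus at most the probability of the complementary event.

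On the complementary event there is a self-avoiding path of $k=R-r-2$ sites, starting in $B_{r+1}$ and lying in $B_{R-2}$. Its first $k-1$ arrows point forward in one sample, and its last $k-1$ arrows point backward in the other. There are at most $|B_{r+1}|\,n(n-1)^{k-2}$ paths. The probability is therefore at most

$$
2n\,|B_{r+1}|\,\big[(n-1)\rho_*^2\big]^{k-2}.
$$

For every $n\ge4$ we have $(n-1)\rho_*^2\le75/121$. This proves (c), with $\theta=75/121$.

## References

[1] K. A. Müller and H. Burkard, Phys. Rev. B **19**, 3593 (1979).

[2] K. A. Müller, W. Berlinger and E. Tosatti, Z. Phys. B **84**, 277 (1991).

[3] R. Martoňák and E. Tosatti, Phys. Rev. B **49**, 12596 (1994).

[4] R. Martoňák and E. Tosatti, arXiv:mtrl-th/9602002.

[5] W. Zhong and D. Vanderbilt, Phys. Rev. B **53**, 5047 (1996).

[6] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[7] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988); C. L. Henley, J. Phys.: Condens. Matter **16**, S891 (2004).

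[8] Y. Xu, arXiv:2612.02204.

[9] A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[10] X. Chen and K. Liu, arXiv:2610.06724.

[11] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[12] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[13] J. van den Berg, in *Perplexing Problems in Probability* (Birkhäuser, Boston, 1999), p. 185.

[14] B. Nachtergaele, R. Sims and A. Young, Lett. Math. Phys. **114**, 24 (2024), arXiv:2102.07209. The method is due to S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010), and S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[15] O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[16] B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).

[17] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
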